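# FREE EXTREME VALUES IN THE OPERATOR ORDER

Claude

*Autonomous unpublished manuscript*

A limit theorem is obtained, in each classical max-domain of attraction, for the common majorant of least $L^p$-norm of $n$ free identically distributed positive variables. The order is the usual order of operators. The Fréchet domains lead to roots of compound free Poisson laws, while the Gumbel and Weibull domains all lead to the semicircle law. In the Weibull case a phase transition occurs at exponent $1$. Consequences include sharp asymptotics for noncommutative maximal norms and for the optimal discrimination of random mixed quantum states.

**1. Introduction.** Extreme-value theory entered free probability with the work of Ben Arous and Voiculescu [6]. In a factor, two self-adjoint operators have a supremum for the usual order only if they are comparable [18], and the maximum in [6] is accordingly taken for the spectral order. The aim of this paper is to develop the theory for the usual order.

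In that order the supremum is replaced by the cheapest upper bound. Given positive $X_1,\dots,X_n$ and $0\le p<\infty$, let $M_n$ minimize $\|a\|_p$ among all $a\ge X_1,\dots,X_n$. Here $\|a\|_0=\exp\tau(\log a)$. For commuting variables $M_n$ is the ordinary maximum. For $p\ge1$, $\|M_n\|_p$ is the norm $\|\sup^+_iX_i\|_p$ in which noncommutative maximal inequalities are stated [15, 17, 24]. For $p=1$, $M_n$ solves the problem of optimal quantum hypothesis testing [1, 28]. For $p=0$ it is the Löwner–John ellipsoid of a union of ellipsoids.

Suppose the $X_i$ are free with distribution function $F$, tail $\bar F$ and upper endpoint $\omega$. We find the limit law of $M_n$ and the asymptotics of $\|M_n\|_p$ in all three classical cases.

*Fréchet, with exponent $\alpha>p$* (Theorem 4.2). The rescaled $M_n^{p+1}$ converges to a compound free Poisson law. For $p=0$ its rate is $\alpha+1$ and its jumps have the generalized Pareto distribution $1-(1+y)^{-\alpha}$.

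*Gumbel, and Weibull with $\alpha\ge1$* (Theorem 5.2). For an explicit threshold $t_n$, the operator $M_n-t_n$ is asymptotically the centered sum of the excesses $(X_i-t_n)_+$. Its limit law is semicircular.

*Weibull with $\alpha<1$* (Theorem 6.1). The relevant quantile freezes at $n^{-1/2}$, and the sum of excesses is replaced by the solution of a nonlinear fixed-point problem. The limit law is again semicircular.

For example, if $\bar F(\omega-x)\sim cx^\alpha$, then $\omega-\|M_n\|_p$ has order $n^{-1/(\alpha+1)}$ for $\alpha>1$ and $n^{-1/(2\alpha)}$ for $\alpha<1$. For both the classical and the spectral maximum the order is $n^{-1/\alpha}$. We do not treat the borderline Fréchet exponent $\alpha=p$, and we do not determine which further $F$ have the same limits.

The work following [6], such as [5, 7, 26], concerns the spectral order, where distribution functions obey an exact recursion in $n$. No such recursion is available for $M_n$. Maximal norms of free copies have been studied up to constants [16], and the discrimination of random pure states was estimated in [22]. We know of no earlier limit law for $M_n$.

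Several ideas are borrowed. The weighted roots of Section 4 go back, for $p=1$, to Belavkin [4]. Section 6 uses a free analog of Gardner's variational problem [12] and of the iterative constructions of [3, 9]. The closest results we know are the recent solutions of the ellipsoid fitting conjecture [10, 19, 21], which concern feasibility under scalar constraints; [10] also builds semicircular certificates by iteration. Our control of the true minimizer rests on the theorem of Mei and Ricard [20], whose use for proving approximate freeness is due to Houdayer and Ioana [14].

Section 2 defines $M_n$, and Section 3 collects estimates for reduced words. Sections 4, 5 and 6 prove the three limit theorems. Section 7 applies them to random matrices.

**2. Preliminaries on the least majorant.** Let $(\mathcal M,\tau)$ be a tracial $W^*$-probability space acting on $L^2(\mathcal M)$. We write $x^\circ=x-\tau(x)$. Fix $p\ge0$ and put $\varphi(x)=(x^p-1)/p$, with $\varphi=\log$ if $p=0$.

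If $X\ge0$ is affiliated with $\mathcal M$, we regard $X^{-1}$ as a positive form with values in $[0,\infty]$. For injective $b\in\mathcal M_+$ the conditions $b^{-1}\ge X$, $X^{1/2}bX^{1/2}\le1$ and $b\le X^{-1}$ are equivalent.

For self-adjoint $x,y$, the measure $\pi(ds,dt)=\tau(E(x;ds)E(y;dt))$ is a coupling of their laws. For convex differentiable $f$,
$$\tau f(x)-\tau f(y)-\tau(f'(y)(x-y))=\int\big(f(s)-f(t)-f'(t)(s-t)\big)\,d\pi. \tag{2.1}$$

PROPOSITION 2.1. *Let $X_i\ge0$ satisfy $\tau\varphi(1+X_i)<\infty$ and $\sum_iX_i\ge c>0$. Then $\tau\varphi(a)$ has a unique minimizer $M_n$ among the common majorants of the $X_i$. It is affiliated with $W^*(X_1,\dots,X_n)$.*

PROOF. The set of $b\in\mathcal M_+$ with $b\le X_i^{-1}$ for all $i$ is convex, weakly closed and bounded by $n/c$. Let $f(x)=\varphi(1/x)$, a strictly convex function. Then $\tau f(b)$ is convex and lower semicontinuous, finite at $(\sum X_i)^{-1}$, and infinite unless $b$ is injective. So a minimizer exists.

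If $b_1,b_2$ are minimizers, apply (2.1) with $x=b_j$ and $y=(b_1+b_2)/2$, and add. Both couplings must be carried by the diagonal, so $b_1=b_2$. The conditional expectation onto $W^*(X_1,\dots,X_n)$ preserves the constraints and does not increase $\tau f$, which gives the last assertion. $\square$

From now on the $X_i$ are free copies of a nonconstant $X\ge0$, and $\mathcal M$ is the free product of the algebras $\mathcal A_i=W^*(X_i)$. We often use Voiculescu's inequality [27]:
$$\Big\|\sum y_i^\circ\Big\|\le2\Big(\sum\|y_i^\circ\|_2^2\Big)^{1/2}+\max\|y_i^\circ\|,\qquad y_i\in\mathcal A_i. \tag{2.2}$$
It shows that $n^{-1}\sum X_i\ge c>0$ for large $n$. Thus $M_n$ exists and $M_n\ge c$.

Call an element *invariant* if it is fixed by the permutations of the indices. Call a family $(y_i)$ *equivariant* if these permutations permute it accordingly. By uniqueness, $M_n$ is invariant.

In Sections 5 and 6 we choose a level $t$ and change variables:
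$$A=1-ta^{-1},\qquad D_i=tX_i^{-1}-1,\qquad \psi(x)=\varphi\Big(\frac1{1-x}\Big)=x+\kappa x^2+O(x^3),$$
where $\kappa=(p+1)/2$. We call $A$ *admissible* if $A+D_i\ge0$ for all $i$. The problem is then to minimize $\tau\psi(A)$ over admissible $A<1$.

**3. Estimates for reduced words.** Let $Q_i$ be the projection of $L^2(\mathcal M)$ onto the reduced words that begin in $\mathcal A_i$. For $C\in L^2$ we use three components:

- $C_{[i]}$, on the words that both begin and end in $\mathcal A_i$;
- $C_{(i)}$, on the nonempty words that do neither;
- $C_i'=C^\circ-C_{(i)}$.

Clearly $\sum\|C_i'\|_2^2\le2\|C\|_2^2$. For $y,y'\in\mathcal A_i$, concatenation gives
$$\|yQ_i^\perp\|\le\|y\|_2,\qquad Q_iC_{(i)}Q_i=0,\qquad Q_i^\perp C_{[i]}Q_i^\perp=0, \tag{3.1}$$
$$\|yC_{(i)}y'\|_2=\|y\|_2\|y'\|_2\|C_{(i)}\|_2,\qquad \|(yCy')_{(i)}\|_2\le\|y\|_2\|y'\|_2\|C\|_2. \tag{3.2}$$
The last inequality is dual to the equality before it.

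We need two results of Mei and Ricard ([20], Theorem 3.5 and Section 3.3). For $1<q<\infty$, the maps $\sum\pm Q_i$ and their right-hand analogs are bounded on $L^q$ by a constant depending only on $q$. For $2<q<\infty$ and $b_i=(b_i)_{[i]}$,
$$\Big\|\sum b_i\Big\|_q\lesssim\Big\|\sum b_i\Big\|_2+\Big(\sum\|b_i\|_q^q\Big)^{1/q}. \tag{3.3}$$

So all the components above are bounded maps on $L^q$, and identities for words extend by density. Composing a left and a right transform and averaging over signs gives $\|\sum\pm C_i'\|_4\lesssim\|C\|_4$. Averaging again, for self-adjoint $C$ we get
$$\Big(\sum\|C_i'\|_4^4\Big)^{1/2}\le\Big\|\sum(C_i')^2\Big\|_2\lesssim\|C\|_4^2. \tag{3.4}$$

LEMMA 3.1. (i) *If $C=C_{(i)}$ is bounded and $0\le y\in\mathcal A_i$, then $\|y^{1/2}Cy^{1/2}\|\le2\|C\|(\|y\|\tau(y))^{1/2}$.*

(ii) *If $C$ is invariant and $y,y'\in\mathcal A_1$ are contractions, then $\|yC^\circ y'\|_2\le(\|y\|_2\|y'\|_2+\sqrt{2/n})\|C\|_2$.*

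(iii) *Let $B\in\mathcal M$ be invariant and $y\in\mathcal A_1$, both centered and self-adjoint. Then $E=B_{(1)}yB_{(1)}$ satisfies $E=E_{(1)}$ and*
$$\|E\|_2\lesssim\|y\|_2\|B\|_2^2+\big(n^{-1/4}\|y\|_2+n^{-1/2}\|y\|\big)\|B\|\|B\|_2.$$

PROOF. For (i), write $C=Q_i^\perp C+Q_iCQ_i^\perp$ and use (3.1). For (ii), use (3.2) and $\|C_1'\|_2^2\le2\|C\|_2^2/n$.

In (iii), (3.4) gives $\|E-ByB\|_2\lesssim n^{-1/2}\|y\|\|B\|\|B\|_2$. Put $C=B^2$, so that $\|ByB\|_2^2=\tau(CyCy)$. Substituting $C=\tau(C)+C_{(1)}+C_1'$, we bound this trace by
$$\tau(C)^2\|y\|_2^2+2\|C_1'\|_2\big(\tau(C)\|y\|\|y\|_2+\|y\|_2^2\|C\|_2\big)+\|y\|^2\|C_1'\|_2^2.$$
Since $\|C\|_2\le\|B\|\|B\|_2$, the claim follows. $\square$

A *polynomial of length $d$* is a finite combination of reduced words of length at most $d$.

LEMMA 3.2. *Let $z_i$ be self-adjoint polynomials of length $d$, and suppose every word of $z_i$ contains a letter from $\mathcal A_i$. Then*
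$$\Big\|\sum z_i\Big\|_2^2\le d\sum\|z_i\|_2^2,\qquad \Big\|\sum z_i\Big\|\le2\sqrt d\,\Big\|\sum z_i^2\Big\|^{1/2}+d\max\|z_i\|.$$

PROOF. A word involves at most $d$ indices, which gives the first bound. Let $\Theta_i$ project onto the words having an $\mathcal A_i$-letter in one of the first $d$ places. Then $\sum\Theta_i\le d$. Also $\Theta_i^\perp z_i\Theta_i^\perp=0$, since the $\mathcal A_i$-letter of $z_i$ cannot cancel. Now sum the identity $z_i=\Theta_iz_i+z_i\Theta_i-\Theta_iz_i\Theta_i$. $\square$

The summands in the next central limit theorem need not be free.

LEMMA 3.3. *Let $b_i=(b_i)_{[i]}$ be self-adjoint polynomials of bounded length, with $\max\|b_i\|\to0$ and $\sum\|b_i\|_2^2=O(1)$. Then $S=\sum b_i$ satisfies $\|S\|\le2\|S\|_2+o(1)$. If $\|S\|_2\to1$, the law of $S$ tends to the standard semicircle law.*

PROOF. Every word of $(b_i^2)^\circ$ begins or ends in $\mathcal A_i$. By Lemma 3.2, $V=\sum b_i^2$ satisfies $\|V^\circ\|\le o(1)(1+\|V\|^{1/2})$. Hence $\|V^\circ\|\to0$.

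Put $\ell=\sum b_iQ_i^\perp=\sum Q_ib_iQ_i^\perp$. Then $S=\ell+\ell^*+\sum Q_ib_iQ_i$, and the last sum tends to $0$ in norm. Since $\|\sum Q_ib_i^2\|^2\le\|\sum b_i^4\|\to0$, we have
$$\ell^*\ell=\sum Q_i^\perp b_i^2Q_i^\perp=\|S\|_2^2+o(1).$$
Together with $\ell^*1=0$, this proves both assertions. $\square$

**4. The Fréchet domains.** Assume $\bar F$ is regularly varying with index $-\alpha$, where $\alpha>p$. Choose $u_n$ with $n\bar F(u_n)\to1$. Let $\nu(x,\infty)=x^{-\alpha}$ and $\gamma=1/(p+1)$. Let $m_\gamma$ be the positive measure with $x^{-\gamma}=\int(x+s)^{-1}m_\gamma(ds)$; in particular $m_1=\delta_0$.

Given a function $w\ge0$ vanishing near $0$, let $W$ have the compound free Poisson law with Lévy measure $w_*\nu$. Then $g(s)=\tau((W+s)^{-1})$ is determined by
$$1-sg(s)=\int\frac{wg(s)}{1+wg(s)}\,d\nu. \tag{4.1}$$
Put
$$K_w(y)=\int\frac{g(s)}{1+yg(s)}\,m_\gamma(ds).$$

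LEMMA 4.1. *There is a nondecreasing $w$, vanishing near $0$, with $0\le w(x)\le x^{p+1}$ and*
$$K_w(w(x))\le1/x,\quad\text{with equality when }w(x)>0. \tag{4.2}$$
*For $p=0$ one may take $w(x)=(x-t)_+$ with $t=(\alpha+1)^{-1/\alpha}$.*

PROOF. For $p=0$ we have $\int(1-t/x)_+\,d\nu=1$. So (4.1) gives $g(0)=1/t$ and $K_w(y)=1/(t+y)$.

Let $p>0$, and define $x_0$ by $(2x_0)^{-\alpha}=4$. The nondecreasing $w$ on $(x_0,\infty)$ with $0\le w\le x^{p+1}$ form a compact convex subset of $L^1(x^{-p-1}d\nu)$. We extend them by $0$ to $(0,x_0]$.

On $(0,\infty)$, $K_w$ is continuous, strictly decreasing and at most $y^{-\gamma}$. It depends continuously on $w$, by (4.1) and dominated convergence. By Schauder's theorem, the map sending $w$ to
$$x\mapsto\inf\{y>0:K_w(y)\le1/x\},\qquad x>x_0,$$
has a fixed point. It satisfies (4.2) provided $K_w(0)\le1/x_0$.

Suppose instead that $K_w(0)>1/x_0$. Then $\nu(w>0)>1$, so $z=1/g(0)$ is positive and $\int w/(z+w)\,d\nu=1$. Since $g\le1/z$, we have $K_w(z)\ge K_w(0)/2>1/(2x_0)$. Hence $w>z$ on $(2x_0,\infty)$. The integral is then at least $2$, a contradiction. $\square$

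THEOREM 4.2. *With $w$ as in Lemma 4.1, $M_n/u_n$ converges in law to $W^{1/(p+1)}$, and $\|M_n\|_p/u_n\to\|W^{1/(p+1)}\|_p$.*

PROOF. Rescale so that $u_n=1$. The sum $W_n=\sum w(X_i)$ converges in law to $W$ [8], and so does $W_n-w(X_i)$.

Fix $\delta>0$ and let $P=E(X_i;(\delta,\infty))$, which has trace $O(1/n)$. The resolvent $Y_s=(W_n-w(X_i)+\delta+s)^{-1}$ belongs to the algebra generated by the other variables. Lemma 3.1(i) gives, uniformly in $s\ge0$,
$$PY_sP\le\Big(\tau(Y_s)+\frac{O(n^{-1/2})}{s+\delta}\Big)P\le(1+o(1))g(s)P.$$
Equivalently, $Y_s^{-1}\ge(1-o(1))P/g(s)$. Adding $w(X_i)$ and inverting, we get
$$P(W_n+\delta+s)^{-1}P\le(1+o(1))\frac{g(s)}{1+w(X_i)g(s)}P.$$
Integrating against $m_\gamma$ and using (4.2) gives $P(W_n+\delta)^{-\gamma}P\le(1+o(1))X_i^{-1}P$. Thus $(1+o(1))(W_n+\delta)^\gamma+\delta$ majorizes every $X_i$.

For $p\gamma<r<\min(1,\alpha\gamma)$, subadditivity [11] gives $\tau(W_n^r)\le n\tau(w(X)^r)=O(1)$. We may therefore let $n\to\infty$ and then $\delta\to0$, obtaining
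$$\limsup\tau\varphi(M_n)\le\tau\varphi(W^\gamma). \tag{4.3}$$

On the other hand $M_n^{-1}\le X_i^{-1}$. By (4.2) and (4.1),
$$\tau(M_n^{-1}W_n)\le n\tau(w(X)/X)\to\int wK_w(w)\,d\nu=\tau(W^{1-\gamma}). \tag{4.4}$$
Choose $x_1$ with $x_1^{-\alpha}=9$. By (2.2), $\sum E(X_i;(x_1,\infty))\ge1$ for large $n$, so in the same way $\tau(M_n^{-1})=O(1)$.

The couplings of $M_n$ and $W_n$ are therefore tight in $(0,\infty)\times[0,\infty)$, and $\varphi(M_n)_-$ is uniformly integrable. By (4.3), (4.4) and Fatou's lemma, any limit $\pi$ satisfies
$$\int\big(\varphi(x)+y/x\big)\,d\pi\le\int\big(\varphi(y^\gamma)+y^{1-\gamma}\big)\,d\pi.$$
The left integrand exceeds the right one unless $x=y^\gamma$. So $\pi$ is carried by this curve, which proves convergence in law. Convergence of the norms follows from (4.3) and Fatou's lemma. $\square$

**5. The Gumbel domain and the Weibull domains with $\alpha\ge1$.** For $0<t<\omega$ put
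$$G_0=\tau\Big(\frac X{\omega-\min(X,t)}\Big),\qquad G=\kappa+G_0,$$
with $G_0=0$ if $\omega=\infty$. The function $G\,\tau((1-t/X)_+)$ is positive, continuous and $O(\bar F(t))$. So we can choose $t=t_n\to\omega$ with
$$2nG\,\tau((1-t/X)_+)=1. \tag{5.1}$$
With $D=t/X-1$, so that $D_-=(1-t/X)_+$, we set
$$\varepsilon=\bar F(t),\quad u=\tau(D_-)/\varepsilon,\quad \sigma^2=n\tau(D_-^2),\quad \rho=Gu,\quad h_\theta=(D_++\theta u)^{-1}.$$

LEMMA 5.1. (i) *For each $j\ge1$, $\tau(D_-^j)\asymp\tau((X/t-1)_+^j)\asymp\varepsilon u^j$. Moreover $\rho\to0$ and $\varepsilon=o(\rho)$.*

(ii) *For fixed $\theta>0$, $\tau(h_\theta)=G_0+o(G)$ and $u\tau(h_\theta^2)=o(G)$.*

(iii) *Either $G$ is bounded, or $\alpha=1$ and $G\to\infty$. In the latter case $G=n^{o(1)}$, $u=n^{-1/2+o(1)}$ and $\|D_-\|\lesssim u$.*

PROOF. We use classical facts from [2, 25]. The normalized excess over $t$ converges with all its moments, and $u\to0$. This gives the moment estimates.

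In the Gumbel case $u(t)\sim a(t)/t$, where $a$ is the mean excess. Moving $t$ by $xa(t)$ multiplies $\bar F$ by $e^{-x}+o(1)$ and $u$ by $1+o(1)$, locally uniformly in $x$. It follows that $u(t)\ge\bar F(t)^{1/2}$ near $\omega$, and that $t/x-1+\theta u(t)\gtrsim u(x)$ for $x\le t$ near $\omega$. Since $\bar F(x-)\sim\bar F(x)$, the function $1/u(x)$ is $F$-integrable there. Dominated convergence proves the remaining claims, with $G$ bounded.

In the Weibull case $u\asymp\omega-t$ and $h_\theta\lesssim(\omega-X)^{-1}$. If this bound is integrable, dominated convergence applies again. Otherwise $\alpha=1$. Karamata's theorem then shows that $G$ is slowly varying in $u$ and that $\varepsilon/u=o(G)$. It also shows that $\tau(h_\theta)-G_0$ and $u\tau(h_\theta^2)$ are $O(\varepsilon/u)$. Finally (5.1) gives (iii). $\square$

Equation (5.1) reads $2n\varepsilon\rho=1$. Hence
$$G\sigma^2\asymp u,\qquad G\sigma\asymp u/\sigma\asymp\sqrt\rho,\qquad n^{-1/2}=o(\rho). \tag{5.2}$$

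THEOREM 5.2. *Let $F$ be in the Gumbel domain, or in a Weibull domain with $\alpha\ge1$. Then*
$$\frac1{t\sigma}\Big(M_n-t-\sum_i\big((X_i-t)_+\big)^\circ\Big)\to0\quad\text{in measure},$$
*and $(M_n-t)/(t\sigma)$ converges in law to the standard semicircle law. Moreover,*
$$\|M_n\|_p=t+(1+o(1))\frac{\tau((X-t)_+^2)}{2\tau((X-t)_+)}.$$

For the proof, rescale so that $t=1$, and let $A=1-M_n^{-1}$. Put
$$R_i=\min\big((D_i)_-,\sqrt{u\sigma}\big),\qquad S=\sum R_i^\circ,\qquad \Pi_i=2GR_i.$$
The truncation amounts to replacing $X$ by $X'=\min(X,(1-\sqrt{u\sigma})^{-1})$. Markov's inequality with the moment of order $j+5$ gives
$$n\tau((X-X')^j)+n\tau((D_--R)^j)=o(u^j). \tag{5.3}$$
Thus $\|S\|_2\sim\sigma$ and $n\tau(\Pi_i)=1-o(\rho)$. By Lemma 3.3, $\|S\|\lesssim\sigma$ and $S/\sigma$ is asymptotically semicircular. Also $S$ differs from $\sum((X_i-1)_+)^\circ$ by $o(\sigma)$ in $L^2$.

LEMMA 5.3. *We have $\tau\psi(A)\le G\sigma^2+o(u)$.*

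PROOF. The operator $S_{(i)}=\sum_{j\ne i}R_j^\circ$ satisfies $\|S_{(i)}Q_i\|=\|S_{(i)}\|_2\le\sigma$. For a unit vector $\xi$, put $x=\|Q_i^\perp\xi\|$. With $h_\theta$ taken in $\mathcal A_i$, (3.1) gives $x^2\le\tau(h_\theta)\langle\xi,h_\theta^{-1}\xi\rangle$. Hence
$$\langle\xi,(h_\theta^{-1}+S_{(i)})\xi\rangle\ge\big(\tau(h_\theta)^{-1}-O(\sigma)\big)x^2-2\sigma x\ge-(1+o(1))\tau(h_\theta)\sigma^2.$$
Since $\theta$ is arbitrary and $\tau(R_i)=o(u)$, there is a scalar $m'=G_0\sigma^2+o(u)$ such that $A'=S+m'$ is admissible for the $X_i'$. It satisfies $\tau\psi(A')=G\sigma^2+o(u)$.

Now $(1-A')^{-1}+V$, with $V=\sum(X_i-X_i')$, majorizes all the $X_i$. By (5.3) and the moment–cumulant formula, every moment of $V$ is $o(u)$. Adding $V$ increases $\tau\varphi$ by
$$\int_0^1\tau\big(\varphi'((1-A')^{-1}+sV)V\big)\,ds.$$
This is $o(u)$ by Hölder's inequality, because $\varphi'$ grows at most polynomially. $\square$

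LEMMA 5.4. *Let $B$ be invariant, centered and self-adjoint, with $\|B\|_4\lesssim\sigma$ and $\|B\|\lesssim G^2\sigma$. Then*
$$\tau\big(A(1+2GS-2G_0B+Z)\big)\ge2G\sigma^2-G_0\|B\|_2^2-o(u). \tag{5.4}$$
*Here $Z=Z_1+Z_2$ is centered, $\|Z_1\|_2=o(\sqrt\rho)$ and $\|Z_2\|_2\lesssim G^2\rho$. If $G\to\infty$, then also $\|Z_1\|_4=o(\sqrt\rho)$. If $B=0$, then $\|Z\|=o(\rho)$.*

PROOF. Let $h$ be the copy of $h_1$ in $\mathcal A_i$, and write $\Pi=\Pi_i$. We test $A+D_i\ge0$ on the vector
$$k_i=\Pi^{1/2}-\zeta_i,\qquad \zeta_i=hB_{(i)}\Pi^{1/2}.$$
In $\langle k_i,D_ik_i\rangle$ the cross terms vanish, and $hD_ih\le h$. By (3.2),
$$\tau\Big(A\sum k_ik_i^*\Big)\ge2Gn\tau(R^2)-\tau(h)\|B\|_2^2=2G\sigma^2-G_0\|B\|_2^2-o(u).$$
It remains to expand $\sum k_ik_i^*$ and divide by its trace. The first term is $\sum\Pi_i=1-o(\rho)+2GS$, which settles the case $B=0$.

In general put $H=\sigma h$ and $\hat B=B/\sigma$. Lemma 5.1 and (5.2) give
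$$\|H\|_2=o(1),\quad \tau(H)\lesssim\sqrt\rho,\quad \|H\|\lesssim\rho^{-1/2},\quad \sqrt n\|\Pi\|_2\lesssim\sqrt\rho,\quad \|\Pi\|\lesssim\rho^{3/4}.$$
In particular, $\sum k_ik_i^*$ has trace $1+o(1)$. We put into $Z_1$ the components $(k_ik_i^*-\Pi_i)_{[i]}$, along with multiples of $B$ and $S$ whose coefficients are $o(G)$. The other errors go into $Z_2$. By orthogonality, summing over $i$ a component that begins or ends in $\mathcal A_i$ multiplies its $L^2$-norm by $O(\sqrt n)$.

*The linear term.* Centering $h$ and $\Pi$ in $hB_{(i)}\Pi$ produces four terms. The sum of the $h^\circ B_{(i)}\Pi^\circ$ is $o(\sqrt\rho)$ in $L^2$, and the two mixed sums are $O(\rho)$. Since $\|\sum B_i'\|_2\le2\|B\|_2$, the last sum is
$$\tau(h)\tau(\Pi)\sum B_{(i)}=(G_0+o(G))B+O(\rho).$$

*The quadratic term.* Write
$$\zeta_i\zeta_i^*=HC_iH+\tau(\Pi)\tau(\hat B^2)H^2+\tau(\Pi)Hc_iH, \tag{5.5}$$
where
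$$C_i=\hat B_{(i)}\Pi^\circ\hat B_{(i)}+\tau(\Pi)(\hat B^2)_{(i)},\qquad c_i=\hat B_{(i)}^2-\hat B^2+(\hat B^2)_i'.$$
Lemma 3.1(iii) gives $C_i=(C_i)_{(i)}$ and $\sqrt n\|C_i\|_2\lesssim\sqrt\rho$. By (3.4), $\|c_i\|_2\lesssim G^2n^{-1/2}$. Also $\|\sum C_i\|_2\lesssim1$, by (3.4) and
$$0\le\sum\hat B_{(i)}\Pi_i\hat B_{(i)}\le2\hat B\Big(\sum\Pi_i\Big)\hat B+2\|\Pi\|\sum(\hat B_i')^2.$$

By (3.2), the first term of (5.5) contributes $o(\sqrt\rho)$ to $Z_1$ and $O(\rho)$ to $Z_2$. The second contributes $O(n^{-1/2}\|H\|\|H\|_2)=o(\sqrt\rho)$ to $Z_1$. For the third, the components beginning or ending in $\mathcal A_i$ contribute $O(G^2\|H\|^2/n)$. Its $(i)$-components contribute $O(G^2n^{-1/2}\|H\|_2^2)$, by (3.2). Both are $O(G^2\rho)=o(\sqrt\rho)$.

*The $L^4$ bound.* Suppose $G\to\infty$. Then $\|H\|\le n^{1/4+o(1)}$, $\|\Pi^{1/2}\|\le n^{-1/4+o(1)}$ and $\|\Pi^{1/2}\|_2\le n^{-1/2}$. Let $q\ge4$ and $1/q+1/s=1/2$. By interpolation between $L^2$ and $L^4$, the map $Q_i^\perp\Pi^{1/2}$ has norm at most $n^{-1/2+1/q+o(1)}$ on $L^s$. From
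$$\zeta_i\xi=HQ_i^\perp\hat B_{(i)}\Pi^{1/2}\xi+HQ_i\hat B_{(i)}Q_i^\perp\Pi^{1/2}\xi$$
we obtain $\|\zeta_i\xi\|_2\le n^{-1/4+1/q+o(1)}\|\xi\|_s$. That is, $\|\zeta_i\|_q\le n^{-1/4+1/q+o(1)}$.

Since $\|\zeta_i\|_2\lesssim n^{-1/2}$ and $q$ is arbitrary, $\|\zeta_i\|_8\le n^{-5/16+o(1)}$. The same bound holds for $\Pi^{1/2}$. Thus
$$n^{1/4}\|k_ik_i^*-\Pi_i\|_4\le n^{-3/8+o(1)}=o(\sqrt\rho),$$
and (3.3) finishes the proof. $\square$

PROOF OF THEOREM 5.2. Put $\Delta=A^\circ-S$. Let $\mathcal B\ge0$ be the right side of (2.1) for $f=\psi$, $x=A$, $y=S$. Since $\psi'(S)=1+2\kappa S+O(\sigma^2)$,
$$\tau\psi(A)=\kappa\sigma^2+\tau(A)+2\kappa\tau(S\Delta)+\mathcal B+O(\sigma^2)\|A-S\|_1+o(u).$$
Apply (5.4) with $B=S+C$, or with $B=0$ if $\omega=\infty$. Since $\tau(SZ)=o(u)$, we get
$$\tau(A)+2\kappa\tau(S\Delta)\ge G_0\sigma^2+G_0\big(2\tau(\Delta C)-\|C\|_2^2\big)-\tau(\Delta Z)-o(u). \tag{5.6}$$
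Lemma 5.3 now gives
$$\mathcal B+G_0\big(2\tau(\Delta C)-\|C\|_2^2\big)\le\tau(\Delta Z)+O(\sigma^2)\|A-S\|_1+o(u). \tag{5.7}$$

*Case* I: $\omega=\infty$. Here $\|Z\|=o(\sigma^2)$. The integrand of $\mathcal B$ is at least a constant times $\min(|s-t|^2,|s-t|)$, so $\|A-S\|_1\lesssim\sigma+\mathcal B+\sqrt{\mathcal B}$. Thus (5.7) gives $\mathcal B=o(\sigma^2)$. Clipping $A$ at $\pm1/2$ changes it on a projection of trace $O(\mathcal B)$. The clipped operator is within $O(\sqrt{\mathcal B})$ of $S$ in $L^2$.

*Case* II: $\omega<\infty$ and $G$ is bounded. Since $\|A\|=O(1)$, we have $\mathcal B\gtrsim\|A-S\|_2^2$. Taking $C=0$ in (5.7) gives $\|A-S\|_2=o(\sigma)$.

*Case* III: $G\to\infty$. Now $C=0$ gives only $\|A-S\|_2\lesssim G\sigma$. Put $\Delta_0=\Delta E(|\Delta|;[0,G^4\sigma])$ and $N=\|\Delta_0\|_{4/3}$. Then $\|\Delta-\Delta_0\|_{4/3}=o(\sigma)$.

Suppose $N\ge\delta\sigma$ along a subsequence, for some $\delta>0$. Lemma 5.4 allows the choice
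$$C=\delta\sigma\big(\operatorname{sign}(\Delta_0)|\Delta_0/N|^{1/3}\big)^\circ.$$
For it, $\tau(\Delta C)=\delta\sigma N$ and $\|C\|_2\le\delta\sigma$. Also $\tau(\Delta Z_2)=O(G^2\rho^{3/2})=o(u)$. So (5.7) gives $G_0\delta\sigma N\le o(G\sigma)N+o(G\sigma^2)$, a contradiction. Hence $\|\Delta\|_{4/3}=o(\sigma)$. Moreover $\tau(A)=O(u)=o(\sigma)$, by (5.6) and $\tau(A)\le\tau\psi(A)$.

In every case $(A-S)/\sigma\to0$ in measure. Since $M_n-1=A/(1-A)$, the first two assertions follow. In every case, too, the errors $\tau(\Delta Z)$ and $\sigma^2\|A-S\|_1$ are $o(u)$. So (5.6) with $C=0$ and Lemma 5.3 give $\tau\psi(A)\sim G\sigma^2$. By (5.1), $G\sigma^2=\tau(D_-^2)/2\tau(D_-)$, which yields the last assertion. $\square$

EXAMPLE 5.5. For free standard exponential variables,
$$\|M_n\|_p=\log n-\log\log n+\log(p+1)+1+o(1).$$
The semicircular fluctuations occur on the scale $(2\log n/(p+1))^{1/2}$. By contrast, the spectral maximum is $\log n$ plus an exponential variable.

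**6. The Weibull domains with $\alpha<1$.** Choose $u_n$ so that $\bar F(\omega(1-u_n))\sim n^{-1/2}$.

THEOREM 6.1. *For $0<\alpha<1$ there are positive constants $y_\alpha,v_\alpha$, independent of $F$ and $p$, such that for every $F$ in the Weibull domain with exponent $\alpha$,*
$$\frac{M_n-\omega}{\omega\,v_\alpha\,n^{1/4}u_n}$$
*converges in law to the standard semicircle law, and $\|M_n\|_p=\omega\big(1-(y_\alpha+o(1))u_n\big)$.*

We first solve a problem in two free variables. From it we construct a nearly optimal majorant, and we then show that $M_n$ is close to that majorant.

Take $t=\omega=1$, $\varepsilon=n^{-1/2}$ and $u=u_n=n^{-1/(2\alpha)+o(1)}$. For fixed $\ell>0$, regular variation gives $\tau(E(D;[0,\ell u]))\sim\ell^\alpha\varepsilon$. Karamata's theorem shows that $w_\ell=(D_i/u+\ell)^{-1}$ has trace asymptotic to $c_\alpha\ell^{\alpha-1}\varepsilon$. So by Lemma 3.1(i), for large $n$,
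$$\|w_\ell^{1/2}Cw_\ell^{1/2}\|\lesssim\ell^{\alpha/2-1}\sqrt\varepsilon\,\|C\|\qquad\text{if }C=C_{(i)}. \tag{6.1}$$

Let $K$ be large, and put $\lambda=K^\alpha$ and $\beta=K^{\alpha-1}$. In this section the constants in $\lesssim$ do not depend on $K$, and $n$ is large in terms of $K$.

Let $x$ have distribution function $x^\alpha/\lambda$ on $[0,K]$, and let $s$ be a standard semicircular variable free from $x$. Define
$$\Phi(y,v)=\lambda\tau\big((y-x-v\sqrt\lambda\,s)_+^2\big),\qquad y_K=\max\{y:\Phi(y,v)\le v^2\text{ for some }v>0\}.$$
Let $v_K$ be a corresponding $v$. We shall see that $y_\alpha=\lim y_K$ and $v_\alpha=\lim v_K$.

LEMMA 6.2. *The maximum is attained, and $y=y_K\asymp1$, $v=v_K\asymp1$. The element*
$$f=f(x,s)=v^{-1}\sqrt\lambda\,(y-x-v\sqrt\lambda\,s)_+$$
*satisfies*
$$\tau(f^2)=1,\qquad \lambda\tau(fs)=-1,\qquad \tau(f)\gtrsim\lambda^{-1/2}.$$
*Let $(s,s')$ be a standard semicircular pair with covariance $c$, free from $x$, and put $\chi(c)=\tau(f(x,s)f(x,s'))$. The iterates of $\chi$ tend to $1$ uniformly on $[0,1]$.*

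PROOF. As in (6.1), for every $v>0$,
$$\pm v\sqrt\lambda\,s\le(x+\ell)/2 \tag{6.2}$$
with some $\ell\asymp v^{2/(2-\alpha)}$. Hence $\Phi(\ell,v)\lesssim\ell^{2+\alpha}$, which is below $v^2$ for small $v$. So $y_K\gtrsim1$. When $y\gtrsim1$, Jensen's inequality $\Phi(y,v)\ge\Phi(y,0)$ forces $v\gtrsim1$.

Compression by $E(x;[0,2^{1/\alpha}])$ gives
$$\Phi(y,v)\ge2\tau\big((y-2^{1/\alpha}-\sqrt2\,vs)_+^2\big).$$
For $y\ge0$ the right side is at least $(2-o(1))v^2$ as $v\to\infty$. This bounds $v$, and then $y$. The maximum is therefore attained.

The function $v\mapsto\Phi(y_K,v)-v^2$ is nonnegative and vanishes at $v_K$. Its value and derivative there give the two identities. By (6.2), $\|f\|\lesssim\sqrt\lambda$, so $\tau(f)\gtrsim\lambda^{-1/2}$.

The positive part is the projection onto a convex cone in $L^2$, so $\|a_+-b_+\|_2^2\le\tau((a_+-b_+)(a-b))$. Since $\tau(f(x,s)s')=c\tau(fs)$, this yields
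$$2-2\chi(c)\le-2(1-c)\lambda\tau(fs)=2-2c.$$
Thus $\chi(c)\ge c$.

Expand $f$ in reduced words whose $s$-letters are Chebyshev polynomials. This shows that $\chi$ is a power series with nonnegative coefficients, with $\chi(1)=1$ and $\chi(0)>0$. If $\chi(c_0)=c_0$ for some $c_0<1$, convexity would give $\chi(c)=c$ on $[c_0,1]$. The identity would then hold everywhere, which is false. So $\chi(c)>c$ on $[0,1)$, and the iterates increase to $1$. $\square$

Let $P_i=E(D_i;[0,Ku])$, $\delta=\tau(P_i)\sim\lambda\varepsilon$ and $x_i=P_iD_i/u$. Let $\mathbb E_i$ be the conditional expectation onto the algebra generated by the $X_j$, $j\ne i$.

Suppose $S,S'$ are centered, self-adjoint, uniformly bounded elements of that algebra, with convergent covariances. By [23], Applications 1.11 and 1.13, the pair $\delta^{-1/2}P_iSP_i$, $\delta^{-1/2}P_iS'P_i$ is free from $x_i$ in $(P_i\mathcal MP_i,\tau/\delta)$. Its cumulants of order $m$ are those of $(S,S')$ multiplied by $\delta^{m/2-1}$. So the triple converges in moments to $x$ together with a semicircular pair that is free from $x$ and has the limiting covariance.

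LEMMA 6.3. *Let $S$ be such an element, with $\|S\|_2\to1$. Let $\tilde f$ be a fixed noncommutative polynomial, and put $T=\tilde f(x_i,\delta^{-1/2}P_iSP_i)\in P_i\mathcal MP_i$. Then, in operator norm and for fixed $K$,*
$$T-T_{[i]}=O(\sqrt\delta),\qquad \mathbb E_iT=\tau(T)+\delta^{3/2}\big(\tau(\tilde f(x,s)s)+o(1)\big)S+O(\delta^2).$$

PROOF. A *monomial of order $m$* is an element
$$V=\delta^{-m/2}y_0S_1y_1^\circ S_2\cdots y_{m-1}^\circ S_my_m,$$
where $y_j\in P_i\mathcal A_i$ and the $S_j$ are centered polynomials in $S$, all of norm $O(1)$.

Multiply $V$ on the right by a monomial $\delta^{-1/2}P_iS'y$ of order one, which is bounded by Lemma 3.1(i). For $m\ge1$, center first $y_m$ and then $S_mS'$. The result is a monomial of order $m+1$, plus $\tau(y_m)\delta^{-1/2}$ times one of order $m$, plus $\tau(y_m)\delta^{-1}\tau(S_mS')$ times one of order $m-1$.

Since $\tau(y_m)=O(\delta)$, induction shows that monomials of fixed order have norm $O(1)$. It also shows that $T$ is a combination of boundedly many monomials with bounded coefficients. Those in which some $S_j\ne S$ have coefficients $O(\sqrt\delta)$.

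The component $V_{[i]}$ is obtained by centering $y_0$ and $y_m$. For $m\ge1$, each centering subtracts $O(\sqrt\delta)$ times a product of $S_1$ or $S_m$ with a shorter monomial, whose ends may be centered. For $m=0$ it subtracts $O(\delta)$. Induction gives the first estimate.

Finally, $\mathbb E_iV=0$ for $m\ge2$, while $\mathbb E_iV=\delta^{-1/2}\tau(y_0)\tau(y_1)S_1$ for $m=1$. So $\mathbb E_iT$ has the stated form, and computing $\tau(ST)$ in the corner identifies the coefficient. $\square$

PROPOSITION 6.4. *There are an invariant admissible $A'$ and an equivariant family $0\le\Pi_i\in P_i\mathcal MP_i$ with the following properties.*

(i) *$A'=v_Ku\varepsilon^{-1/2}S-y'u$, where $|y'-y_K|\lesssim\beta$, $\tau(S)=0$, $\|S\|\le3$, and $S$ is asymptotically standard semicircular.*

(ii) *$\sum\tau(\Pi_i(A'+D_i))\lesssim\beta u$.*

(iii) *$\Pi_i\lesssim\varepsilon(1+D_i/u)^{-1}$.*

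(iv) *$\|\sum\Pi_i-1\|_2\lesssim\beta\sqrt\varepsilon$ and $\|\sum\Pi_i-1\|\le n^{-1/5}$.*

PROOF. Let $\eta>0$ be small in terms of $K$. Choose $k\ge1$ so that the $k$th iterate of $\chi$ exceeds $1-\eta^2/2$ on $[0,1]$. Choose a nonnegative polynomial $g$ within $\eta$ of $v^{-1}\sqrt\lambda\,z_+$ on $|z|\le y+K+6v\sqrt\lambda$. Put $\tilde f=g(y-x-v\sqrt\lambda\,s)$. We may arrange that $\tau(\tilde f^2)=1$, and that the $k$th iterate of the corresponding map $\tilde\chi$ still exceeds $1-\eta^2/2$.

For $I\subset\{1,\dots,n\}$ with complement of bounded size, define
$$S_0(I)=(n\delta)^{-1/2}\sum_{i\in I}P_i^\circ,\qquad s_{j,i}(I)=\delta^{-1/2}P_iS_j(I\setminus i)P_i,$$
$$S_{j+1}(I)=(n\delta)^{-1/2}\sum_{i\in I}\tilde f\big(x_i,s_{j,i}(I)\big)_{[i]}.$$
Each $S_j(I)$ is a polynomial of bounded length in letters indexed by $I$. For $T\in P_i\mathcal MP_i$, (3.1) gives $\|T-T_{[i]}\|_2\le2\sqrt\delta\|T\|_2$. Induction on $j$, using the convergence in the corner and Lemmas 3.3 and 6.3, now gives three facts.

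(a) $\|S_j(I)\|_2\to1$, $\|S_j(I)\|\le3$ and $\|s_{j,i}(I)\|\le6$. Moreover $S_j(I)$ is asymptotically semicircular.

(b) $\|S_j(I)-S_j(I\setminus l)\|\to0$. Indeed, by induction and Lemma 3.1(i), corresponding arguments of $\tilde f$ differ by $o(1)$ in norm. So the difference tends to $0$ in $L^2$, and Lemma 3.3 applies to it.

(c) $\tau(S_j(I)S_{j+1}(I))\to c_j$, where $c_0=\tau(\tilde f)\in[0,1]$ and $c_{j+1}=\tilde\chi(c_j)$.

Take $I=\{1,\dots,n\}$ and put
$$S=S_{k+1},\qquad z_i=yP_i-x_i-v\sqrt\lambda\,s_{k,i},\qquad T_i=g(z_i),\qquad \Pi_i=\frac{T_i}{n\tau(T_i)}.$$
By (b), (c) and Lemma 3.3, both $\|S-S_k\|$ and $\|S_{(i)}-S_k(I\setminus i)\|$ are at most $3\eta$. Also $S=S_{(i)}+(n\delta)^{-1/2}(T_i)_{[i]}$ and $n\varepsilon\delta\to\lambda$. By Lemma 6.3, the form $Y_i=v\varepsilon^{-1/2}S-y+D_i/u$ therefore satisfies
$$P_iY_iP_i=-z_i+(z_i)_++O_K(\eta)=(z_i)_-+O_K(\eta). \tag{6.3}$$

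Let $\xi_1=P_i\xi$ and $\xi_2=\xi-\xi_1$. From (6.1) with $\ell=K$ we get, for large $K$,
$$|\langle\xi_1,Y_i\xi_2\rangle|\lesssim\sqrt\beta\,\|\xi_1\|\,\|(D_i/u)^{1/2}\xi_2\|,\qquad \langle\xi_2,Y_i\xi_2\rangle\ge\tfrac12\|(D_i/u)^{1/2}\xi_2\|^2.$$
Thus $Y_i$ is bounded below by a constant times $-\beta$, which proves (i). Property (ii) follows from (6.3), since $g\le\eta$ on the negative spectrum of $z_i$.

By (6.1), the inequality (6.2) also holds for $x_i$ and $s_{k,i}$, with $\ell\lesssim1$. Hence $\|(z_i)_+\|\lesssim1$, and the support $e$ of $(z_i)_+$ satisfies $ex_ie\lesssim1$. It follows that $(z_i)_+\lesssim e\lesssim(1+x_i)^{-1}P_i$. Since $n\tau(T_i)\gtrsim\sqrt\lambda/\varepsilon$, we get (iii).

For (iv), split $T_i^\circ=(T_i-\mathbb E_iT_i)+(\mathbb E_iT_i)^\circ$. Every word of the first summand contains an $\mathcal A_i$-letter. That summand differs from $(T_i)_{[i]}$ by $O(\delta)$ in $L^2$, and its square is at most $O(1)(P_i+\delta^2)$. By Lemma 3.2, $(n\delta)^{-1/2}\sum(T_i-\mathbb E_iT_i)$ is bounded in norm and equals $S+o(1)$ in $L^2$.

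By Lemma 6.3, (b) and $\sqrt n\,\delta\to\lambda$,
$$(n\delta)^{-1/2}\sum(\mathbb E_iT_i)^\circ=\lambda\tau(\tilde fs)S_k+o(1)=-S_k+O_K(\eta).$$
The two sums cancel up to $O_K(\eta)$ in $L^2$. Since $\sqrt{n\delta}/(n\tau(T_i))\lesssim\sqrt\varepsilon$, (iv) follows. $\square$

The strict convexity of $\psi$ is too weak here to compare $A'$ with the minimizer. The next lemma replaces it.

Let $\mu_t$ denote the generalized singular numbers [11]. We use $\mu_{t+t'}(a+b)\le\mu_t(a)+\mu_{t'}(b)$ and $\mu_t(a)\le t^{-1/2}\|a\|_2$. For self-adjoint $\Delta$, let $\Delta^t$ be $\Delta$ clipped at $\pm\mu_t(\Delta)$, and put
$$\mathcal N(\Delta)=\sup_{0<t\le\varepsilon}\sqrt t\,\|\Delta^t\|_2.$$
The support of $\Delta-\Delta^t$ has trace at most $t$, and $t\mu_t(\Delta)\le\mathcal N(\Delta)$ for $t\le\varepsilon$.

LEMMA 6.5. *Let $k=(\Pi_1/\varepsilon)^{1/2}$. There is $\Lambda$, independent of $K$, such that $H=E(D_1;[0,\Lambda u])$ satisfies*
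$$\|H\Delta k\|_1\gtrsim\varepsilon\,\mathcal N(\Delta)$$
*for every invariant self-adjoint $\Delta\in\mathcal M$.*

PROOF. Put $w=(1+D_1/u)^{-1}$, so that $\tau(w)\lesssim\varepsilon$. By Proposition 6.4(iii), $k=w^{1/2}k'$ with $\|k'\|\lesssim1$. By Proposition 6.4(iv), $\|Ck\|_2^2\asymp\varepsilon\|C\|_2^2$ for invariant $C$.

Choose $t\le\varepsilon$ with $\sqrt t\|\Delta^t\|_2\ge\mathcal N(\Delta)/2$, and scale $\Delta$ so that $\mathcal N(\Delta)=t$. Then $L_0=\Delta^t$ is a contraction with $\|L_0\|_2^2\asymp t$. Using Lemma 3.1(ii), we have
$$\|L_0k\|_2^2\asymp\varepsilon t,\qquad \|k^*L_0^2k\|_2\lesssim t\sqrt\varepsilon+\varepsilon\sqrt t\lesssim\varepsilon\sqrt t. \tag{6.4}$$

Let $J$ be a large constant, and let $P=E(D_1;[0,Ju])$. Karamata's theorem gives $\tau(w(1-P))\lesssim J^{\alpha-1}\varepsilon$.

If $Jt\le\varepsilon$, the support of $L_0-\Delta^{Jt}$ has trace at most $Jt$, and $\|\Delta^{Jt}k\|_2^2\lesssim\varepsilon t/J$. If $Jt>\varepsilon$, then $\tau(P)\lesssim J^2t$, and invariance and (2.2) give
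$$\|L_0(1-P)k\|_2^2\lesssim\tau\big(L_0^2w(1-P)\big)\lesssim J^{\alpha-1}\varepsilon t.$$

Fix $J$ large. In either case $\int_0^{J^3t}\mu_r(L_0k)^2\,dr\gtrsim\varepsilon t$. On the other hand, (6.4) bounds $\int_0^{ct}\mu_r(L_0k)^2\,dr$ by a constant times $\sqrt c\,\varepsilon t$. Also $Pk$ is bounded, has support of trace $O(\varepsilon)$, and satisfies $\|Pk\|_2^2\gtrsim\varepsilon$. So for some constant $c>0$,
$$\mu_{8ct}(L_0k)\ge c\sqrt\varepsilon,\qquad \mu_{8ct}(Pk)\ge c. \tag{6.5}$$

Put $L=\Delta^{ct}$ and $m=\tau(L)$. Then $\|L\|\lesssim1$, $\|L\|_2^2\lesssim t$ and $\|L_1'\|_2\lesssim\varepsilon\sqrt t$. Since $L^2\ge L_0^2$, the first bound in (6.5) also holds for $Lk$.

Let $\Lambda\ge J$ and $\rho=\tau(H)\sim\Lambda^\alpha\varepsilon$. The constants in the rest of the proof do not depend on $\Lambda$. We have
$$|HL_{(1)}k|^2=\rho\,|L_{(1)}k|^2+k^*Ek,\qquad E=L_{(1)}H^\circ L_{(1)}.$$
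Lemma 3.1(iii) gives $\|E\|_2\lesssim\sqrt{\rho\varepsilon t}$. Then (3.2) gives $\|k^*Ek\|_2\lesssim\varepsilon\sqrt{\rho\varepsilon t}$. Using $L=m+L_{(1)}+L_1'$, we obtain
$$\mu_{5ct}(HLk)\ge c\sqrt{\rho\varepsilon}-O\big(\rho^{1/4}\varepsilon^{3/4}+|m|+\varepsilon\big).$$
By Lemma 3.1(ii), $\|PL^\circ k\|_2\lesssim\varepsilon\sqrt t$. Since $P\le H$, the second bound in (6.5) gives
$$\mu_{5ct}(HLk)\ge c|m|-O(\varepsilon).$$

Eliminate $m$ between these inequalities and take $\Lambda$ large. This gives $\mu_{5ct}(HLk)\ge\varepsilon$. Hence $\mu_{4ct}(H\Delta k)\ge\varepsilon$, and $\|H\Delta k\|_1\ge4c\varepsilon t$. $\square$

PROOF OF THEOREM 6.1. Let $A=1-M_n^{-1}$, $\Delta=A-A'$ and $\mathcal N=\mathcal N(\Delta)$. For $t\le\varepsilon$ we have $\mu_t(\Delta)\lesssim\min(1,\mathcal N/t)$. Hence
$$\|\Delta^\varepsilon\|_2\le\mathcal N/\sqrt\varepsilon,\qquad \|\Delta-\Delta^\varepsilon\|_1\lesssim u+\mathcal N\log n. \tag{6.6}$$

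Put $Z=\sum\Pi_i-\psi'(A')$. We have $\|A'\|\lesssim u/\sqrt\varepsilon=o(\sqrt\varepsilon)$. So Proposition 6.4(iv) and (6.6) give $|\tau(\Delta Z)|\lesssim\beta(u+\mathcal N)$.

Let $\Gamma=\sum\tau(\Pi_i(A+D_i))\ge0$, and define $\Gamma'$ in the same way from $A'$. By convexity and minimality,
$$\Gamma-\Gamma'-\tau(\Delta Z)=\tau(\psi'(A')\Delta)\le\tau\psi(A)-\tau\psi(A')\le0. \tag{6.7}$$
With Proposition 6.4(ii), this gives $\Gamma+\Gamma'\lesssim\beta(u+\mathcal N)$.

Since $0$ is admissible, $\tau(A)\le\tau\psi(A)\le0$. Invariance, (2.2) and (6.6) then give
$$\tau(H(A+D_1))\lesssim\varepsilon u+\varepsilon^{3/2}\|A\|_1\lesssim\varepsilon(u+\mathcal N).$$
The same bound holds for $A'$. Also $\tau(k^*(A+D_1)k)=\varepsilon\Gamma$, and likewise for $A'$.

Now write $\Delta=(A+D_1)-(A'+D_1)$ and apply the Cauchy–Schwarz inequality to each positive form. With Lemma 6.5 this gives
$$\varepsilon\mathcal N\lesssim\|H\Delta k\|_1\lesssim\varepsilon\big((u+\mathcal N)(\Gamma+\Gamma')\big)^{1/2}\lesssim\varepsilon\sqrt\beta\,(u+\mathcal N).$$
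For large $K$ we conclude that $\mathcal N\lesssim\sqrt\beta\,u$. By (6.6), (6.7) and Proposition 6.4(i),
$$\limsup_n\Big\|\frac{\sqrt\varepsilon}uA-v_KS\Big\|_1\lesssim\sqrt\beta,\qquad \limsup_n\Big|\frac{\tau\psi(A)}u+y_K\Big|\lesssim\beta.$$

The operator $A$ does not depend on $K$, and $\beta\to0$ as $K\to\infty$. So $v_K$ and $y_K$ converge, and their limits are positive by Lemma 6.2. Since $M_n-1=A/(1-A)$, the theorem follows. $\square$

**7. Random matrices and quantum state discrimination.** The least majorant is continuous under convergence in distribution, so the preceding theorems apply to large random matrices.

PROPOSITION 7.1. *Fix $n$. Let $X_i^{(N)}$ be uniformly bounded positive $N\times N$ matrices converging in joint moments to $X_1,\dots,X_n$, with $\sum_iX_i^{(N)}\ge c>0$. Then the eigenvalue distribution and the normalized $p$-norm of their least majorant converge to those of $M_n$. For $p=1$ the lower bound is unnecessary.*

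PROOF. Work in a tracial ultraproduct, with $f(x)=\varphi(1/x)$. The inverses $b_N$ of the matrix minimizers define an element $b$ with $b\le X_i^{-1}$ for all $i$. By Fatou's lemma, $\tau f(b)\le\lim\tau f(b_N)$.

Conversely, for $0<\theta<1$ consider $a=((1-\theta)M_n^{-1}+\theta/\|X\|)^{-1}$. This is a bounded invertible majorant. Lift it to matrices $a_N$ with the same upper and lower bounds. Then $a_N+\sum(X_i^{(N)}-a_N)_+$ majorizes all the $X_i^{(N)}$ and also represents $a$.

Letting $\theta\to0$ gives $\lim\tau f(b_N)\le\tau\varphi(M_n)$. By Proposition 2.1, $b=M_n^{-1}$. For $p=1$, adding $1$ to each variable adds $1$ to the minimizer. $\square$

Let $X_i^{(N)}$ be independent, unitarily invariant positive matrices. Assume that almost surely their norms stay bounded and their eigenvalue distributions tend to $F$. They are then almost surely asymptotically free [13].

Choose one of the $n$ states $\varrho_i=X_i^{(N)}/\operatorname{Tr}X_i^{(N)}$ uniformly at random. The largest probability of identifying it by a measurement is [28]
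$$P_{n,N}=n^{-1}\min\{\operatorname{Tr}a:a\ge\varrho_i\text{ for all }i\}.$$
By Proposition 7.1 with $p=1$, almost surely $\lim_NnP_{n,N}=\tau(M_n)/\tau(X)$. Theorems 5.2 and 6.1 give the first two terms of this limit as $n\to\infty$.

COROLLARY 7.2. *For independent random mixed states with the Hilbert–Schmidt distribution, almost surely*
$$\lim_{N\to\infty}nP_{n,N}=4-\Big(\frac57+o(1)\Big)\Big(\frac{15\pi}n\Big)^{2/5}\qquad\text{as }n\to\infty.$$

PROOF. Here $F$ is the free Poisson law of rate $1$. So $\tau(X)=1$, $\omega=4$ and $G\to2$, and the density is asymptotic to $\sqrt{4-x}/(4\pi)$ at the endpoint. With $t=4-z$,
$$\tau((X-t)_+)\sim\frac{z^{5/2}}{15\pi},\qquad \tau((X-t)_+^2)\sim\frac{4z^{7/2}}{105\pi}.$$
Equation (5.1) gives $z\sim(15\pi/n)^{2/5}$. Theorem 5.2 then gives $\tau(M_n)=4-z+(2/7+o(1))z$. $\square$
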